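\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\CI}{\mathrm{CI}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Gam}{Gamma}
\newcommand{\proofpart}[2]{\par\medskip\noindent\textbf{Part #1: #2}\par\nopagebreak\noindent\ignorespaces}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}

\begin{document}

\title{A Short Proof of the Central Limit Theorem\\ for Mondrian Random Forests}
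\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mondrian random forests average regression trees whose partitions are drawn
independently of the data. Cattaneo, Klusowski and Underwood proved a
Berry--Esseen theorem for these estimators, and for debiased versions of them,
by showing that the conditional variance concentrates at an explicit limit. We
give a proof of about one page which needs no such limit. It rests on a
deterministic inequality for the forest weights and on moment bounds for a
single cell. The resulting error bound is stronger: it does not involve the
number of trees, and it holds even for one tree. The same two lemmas lead to
short proofs of the minimax rate of the debiased forest and of a sharper bound
on the coverage error of feasible confidence intervals.
\end{abstract}

\tableofcontents

\section{Introduction}

The random forests of \citet{breiman2001} estimate a regression function by
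averaging many randomized trees. Their partitions depend on the responses, which
makes them hard to analyze, and so much of the theory concerns variants with
simpler splitting rules. The Mondrian random forest
\citep{lakshminarayanan2014} draws its partitions from the Mondrian process of
\citet{roy2008}. \citet{mourtada2020} found the exact law of the cell containing
a given point, and deduced minimax rates for H\"older smoothness up to two.
\citet{oreilly2024} extended these rates to more general random tessellations,
and \citet{bettinger2026} studied pointwise error through the shape of the cells.

Inference for Mondrian random forests was developed by \citet{cku}, henceforth
CKU. Consider a forest of $B$ trees with lifetime $\lambda$, fitted to $n$
samples in dimension $d$, whose responses have $2+\delta$ conditional moments.
Their central limit theorem (CKU, Theorems~2 and~5) states that, after
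conditional centering and scaling, the estimator is within Kolmogorov distance
of order
\begin{equation}
  \label{eq:cku}
  \left(\frac{\lambda^d}{n}\right)^{\frac{1\wedge\delta}{2}} + \frac1B
\end{equation}
of the standard normal law, provided that $\lambda\gtrsim(\log n)^3$,
$n/\lambda^d\to\infty$ and $B\gtrsim(\log n)^d$. The main difficulty is to bound
the conditional variance from below. CKU do this by proving that it concentrates
at a limit, using joint inverse moments of cell counts (obtained by induction
over intersections of cells), the Efron--Stein inequality, and a chain of
binomial approximations. They leave open whether the term $1/B$ is needed. We
know of no other proof of their theorem.

Normal approximations are also available for other forests.
\citet{wager2018} and \citet{peng2022} treat subsampled forests,
\citet{neumeyer2025} construct confidence bands for centered purely random
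forests, and \citet{shi2024} apply stabilization methods to forests built from
potential nearest neighbors under Poisson sampling.

\subsection{Contributions}

Our main contribution is a short proof of \eqref{eq:cku}, for both ordinary and
debiased forests. It removes the term $1/B$ and both logarithmic growth
conditions (Theorem~\ref{thm:clt}). The idea is that the forest weights sum to
nearly one, and a fixed part of this sum is carried by about $n/\lambda^d$
samples close to the evaluation point. The Cauchy--Schwarz inequality then
bounds the conditional variance from below, whatever the signs of the weights
and however the cells overlap. The proof consists of Lemmas~\ref{lem:cell}
and~\ref{lem:weights} and one application of the classical Berry--Esseen theorem.

Secondly, we use the same two lemmas to recover the other theorems of CKU: the
mean squared error bounds, including the minimax rate for every H\"older
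exponent (Theorem~\ref{thm:mse}), and the coverage bounds, with improved
exponents (Theorem~\ref{thm:ci}). We also recover their limiting variance. We do
not reprove the convergence rates in their variance lemmas or their closed forms
for the bias coefficients, since the theorems do not need them. No result of CKU
is used in our proofs.

Several ingredients have precedents. The estimators, the debiasing scheme, and
the use of a Berry--Esseen theorem conditionally on covariates and trees are
from CKU. Comparing the largest weight with the Euclidean norm of the weights is
the classical criterion of \citet{hajek1967}. \citet{lin2006} bound the variance
of a forest from below by counting the samples that can receive weight, and
\citet[Section~3.2]{shi2024} use this Cauchy--Schwarz argument in a normal
approximation. Our Lemma~\ref{lem:weights} is a truncated form of it, in the
spirit of the inequality of \citet{nash1958}. The truncation allows for signed
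weights, and avoids the logarithmic loss that would come from counting all
samples in the union of the cells. Our bias argument reduces to cell means, as
in \citet{arlot2014} and \citet{mourtada2020}, and cancels odd terms by
symmetry, as in CKU.

\subsection{Organization}

Section~\ref{sec:setup} introduces the model and the estimators.
Section~\ref{sec:inference} states the results on bias and variance, the central
limit theorem, and the coverage bound. Section~\ref{sec:conclusion} concludes.
All proofs are in Appendix~\ref{sec:proofs}; a reader interested only in the
central limit theorem needs just Sections~\ref{sec:lemmas}
and~\ref{sec:proof_clt}.

\subsection{Notation}

We use $\|\cdot\|_p$ for the $\ell^p$ norm of a vector, $\|\cdot\|_{L^p}$ for the
$L^p$ norm of a random variable, and $|A|$ for the volume or cardinality of a
set. Both $a\lesssim b$ and $a=O(b)$ mean that $|a|\le Cb$ for a non-random
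constant $C$ not depending on $n$, $\lambda$ or $B$, and $a\asymp b$ means
$a\lesssim b\lesssim a$. Minima are written $a\wedge b$, indicators are written
$\I$, and $0/0=0$. The standard normal distribution function is $\Phi$.

\section{Setup}
\label{sec:setup}

The model and estimators are those of CKU. Only the conditions on the tuning
parameters are weaker.

\subsection{Data generation}

\begin{definition}[H\"older continuity]
For $\beta>0$, the class $\cH^\beta$ consists of the functions on $[0,1]^d$
which are $m=\lceil\beta-1\rceil$ times differentiable, and whose derivatives of
order $m$ are H\"older continuous with exponent $\beta-m$.
\end{definition}

\begin{assumption}[Data generation]
\label{ass:data}
The pairs $(X_i,Y_i)\in[0,1]^d\times\R$, $1\le i\le n$, are i.i.d., with $d$
fixed and $\E[Y_i^2\mid X_i]$ bounded. Write $\mu(X_i)=\E[Y_i\mid X_i]$,
$\varepsilon_i=Y_i-\mu(X_i)$ and $\sigma^2(X_i)=\E[\varepsilon_i^2\mid X_i]$, and
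let $f$ be the density of $X_i$. Both $f$ and $\sigma^2$ are bounded away from
zero, and $f\in\cH^{\beta_f}$, $\mu\in\cH^{\beta_\mu}$,
$\sigma^2\in\cH^{\beta_\sigma}$ for some positive exponents.
\end{assumption}

We put $\bX=(X_1,\dots,X_n)$ and $\beta=\beta_\mu\wedge(\beta_f+1)$. Note that
$1\wedge\beta=1\wedge\beta_\mu$.

\subsection{The Mondrian process}

The Mondrian process starts from the single cell $[0,1]^d$. Each cell is cut at
a rate equal to the sum of its side lengths, along an axis chosen with
probability proportional to side length, and at a uniform position. The law of
the partition at time $\lambda$ is denoted by $\cM([0,1]^d,\lambda)$. We need
only one fact about it \citep[Proposition~1]{mourtada2020}: if
$T\sim\cM([0,1]^d,\lambda)$, then the cell $T(x)$ containing $x$ is distributed,
up to its boundary, as
\begin{equation}
  \label{eq:cell}
  [0,1]^d\cap\prod_{j=1}^d
  \left[x_j-\frac{E_{j1}}{\lambda},\ x_j+\frac{E_{j2}}{\lambda}\right],
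  \qquad E_{j1},E_{j2}\ \text{i.i.d. }\Exp(1).
\end{equation}

\subsection{Mondrian random forests}

We treat ordinary and debiased forests together. Fix an integer $J\ge0$ and
distinct numbers $a_0,\dots,a_J>0$. Let $\omega_0,\dots,\omega_J$ solve the
Vandermonde system
\begin{equation}
  \label{eq:omega}
  \sum_{r=0}^J\omega_r=1,
  \qquad
  \sum_{r=0}^J\omega_ra_r^{-2s}=0\quad\text{for }1\le s\le J,
\end{equation}
as in the generalized jackknife of \citet{schucany1977}. Trees are indexed by
pairs $t=(b,r)$ with $1\le b\le B$ and $0\le r\le J$. Tree $t$ has lifetime
$\lambda_t=a_r\lambda$ and coefficient $c_t=\omega_r/B$, so that
\[
  \sum_tc_t=1,\qquad\sum_t|c_t|\lesssim1,\qquad\sum_tc_t^2\lesssim\frac1B.
\]
The partitions $T_t\sim\cM([0,1]^d,\lambda_t)$ are independent of each other and
of the data, and $\bT$ denotes their collection. With
$\I_{it}=\I\{X_i\in T_t(x)\}$ and $N_t=\sum_i\I_{it}$, the debiased Mondrian
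random forest estimator is
\begin{equation}
  \label{eq:estimator}
  \hat\mu_\rd(x)=\sum_{i=1}^nw_iY_i,
  \qquad
  w_i=\sum_tc_t\frac{\I_{it}}{N_t}.
\end{equation}
The ordinary Mondrian random forest is the case $J=0$ and $a_0=1$.

\begin{assumption}[Mondrian random forest estimator]
\label{ass:estimator}
The point $x\in(0,1)^d$ is fixed, $\lambda\gtrsim1$, and the effective sample
size $k=n/\lambda^d$ satisfies $k\gtrsim1$. The forest size $B\ge1$ is arbitrary.
\end{assumption}

\section{Inference with Mondrian random forests}
\label{sec:inference}

The error of the estimator splits into a conditional bias and a noise term:
\begin{equation}
  \label{eq:decomposition}
  \hat\mu_\rd(x)-\mu(x)=R+\sum_{i=1}^nw_i\varepsilon_i,
  \qquad
  R=\E[\hat\mu_\rd(x)\mid\bX,\bT]-\mu(x).
\end{equation}
We write the conditional variance, and its rescaled version, as
\[
  \varsigma^2=\Var[\hat\mu_\rd(x)\mid\bX,\bT]=\sum_{i=1}^nw_i^2\sigma^2(X_i),
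  \qquad
  \tilde\Sigma_\rd(x)=k\varsigma^2.
\]

\subsection{Bias and variance characterizations}

Let $\beta_J=(2J+2)\wedge\beta$ be the smoothness that debiasing of order $J$ can
exploit.

\begin{lemma}[Bias]
\label{lem:bias}
Under Assumptions~\ref{ass:data} and~\ref{ass:estimator}, we have $R=R_0+R_1$,
where $R_0$ is non-random and
\begin{align*}
  R_0&=\sum_{J<s<\beta/2}\frac{B_s(x)}{\lambda^{2s}}\sum_{r=0}^J\frac{\omega_r}{a_r^{2s}}
  +O\left(\frac1{\lambda^\beta}\right),
  &
  \E[R_1^2]&\lesssim\frac1{\lambda^{2(1\wedge\beta)}}\left(\frac1B+\frac1k\right)+\frac1{k^{3/2}}.
\end{align*}
The numbers $B_s(x)$ depend only on $\mu$, $f$ and $x$. In particular,
$|R_0|\lesssim\lambda^{-\beta_J}$.
\end{lemma}

The term $k^{-3/2}$ pays for empty cells, and has no counterpart in Lemmas~1
and~4 of CKU. Some such term is needed under the convention $0/0=0$: if
$\mu\equiv1$ and $J=0$, then $-R$ is the proportion of empty cells, whose mean is
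at least of order $k^{-2}$ however large $\lambda$ is. It does not affect the
theorems.

For the variance, set
$\ell_{rr'}=\frac{2a_r}{3}\big(1-\frac{a_r}{a_{r'}}\log(1+\frac{a_{r'}}{a_r})\big)$ and
\[
  \Sigma_\rd(x)=\frac{\sigma^2(x)}{f(x)}\sum_{r=0}^J\sum_{r'=0}^J
  \omega_r\omega_{r'}(\ell_{rr'}+\ell_{r'r})^d.
\]

\begin{lemma}[Variance]
\label{lem:variance}
Under Assumptions~\ref{ass:data} and~\ref{ass:estimator},
$\E[\varsigma^2]\lesssim1/k$. If moreover $\lambda$, $k$ and $B$ all tend to
infinity, then $\E|\tilde\Sigma_\rd(x)-\Sigma_\rd(x)|\to0$.
\end{lemma}

The second assertion is not used in proving any of our theorems. The first,
together with Lemma~\ref{lem:bias}, gives Theorems~1 and~4 of CKU.

\begin{theorem}[Mean squared error]
\label{thm:mse}
Under Assumptions~\ref{ass:data} and~\ref{ass:estimator},
\[
  \E\big[(\hat\mu_\rd(x)-\mu(x))^2\big]
  \lesssim\frac{\lambda^d}{n}+\frac1{\lambda^{2\beta_J}}+\frac1{\lambda^{2(1\wedge\beta)}B}.
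\]
The right-hand side is of order $n^{-\frac{2\beta_J}{d+2\beta_J}}$ when
$\lambda\asymp n^{\frac1{d+2\beta_J}}$ and
$B\gtrsim n^{\frac{2\beta_J-2(1\wedge\beta)}{d+2\beta_J}}$.
\end{theorem}

When $2J+2\ge\beta$ we have $\beta_J=\beta$, and this is the minimax rate for
$\cH^\beta$ \citep{stone1982}.

\subsection{Central limit theorem}

Our main result contains Theorems~2 and~5 of CKU.

\begin{theorem}[Central limit theorem]
\label{thm:clt}
Let Assumptions~\ref{ass:data} and~\ref{ass:estimator} hold, and let
$\E[|Y_i|^{2+\delta}\mid X_i]$ be bounded for some $\delta>0$. Then, uniformly in
$B\ge1$,
\[
  \sup_{u\in\R}\left|
  \P\left(\sqrt{\frac n{\lambda^d}}\,
  \frac{\hat\mu_\rd(x)-\E[\hat\mu_\rd(x)\mid\bX,\bT]}{\tilde\Sigma_\rd(x)^{1/2}}\le u\right)
  -\Phi(u)\right|
  \lesssim\left(\frac{\lambda^d}{n}\right)^{\frac{1\wedge\delta}{2}}.
\]
\end{theorem}

The term $1/B$ in \eqref{eq:cku} is therefore unnecessary. With three moments, a
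single Mondrian tree already attains the rate $k^{-1/2}$, although its
conditional variance stays random in the limit. For large forests the random
scaling can be dispensed with: if $\lambda,k,B\to\infty$, then
Lemma~\ref{lem:variance} and Slutsky's lemma show that
$\sqrt k\,(\hat\mu_\rd(x)-\E[\hat\mu_\rd(x)\mid\bX,\bT])$ converges in
distribution to $\mathcal N(0,\Sigma_\rd(x))$.

\subsection{Confidence intervals}

Let $\hat\mu(x)=\sum_iv_iY_i$ be an ordinary forest with $B$ trees, with weights
$v_i$ defined as in \eqref{eq:estimator}. It may be the $r=0$ component of
$\hat\mu_\rd(x)$, or a further forest with lifetime $\lambda$, which we then
include in $\bT$. Fix $\alpha\in(0,1)$ and let $q=\Phi^{-1}(1-\alpha/2)$. The
variance estimator and confidence interval of CKU are
\[
  \hat\sigma^2(x)=\sum_{i=1}^nv_i\big(Y_i-\hat\mu(x)\big)^2,
  \qquad
  \CI_\rd(x)=\big[\hat\mu_\rd(x)\pm q\,\hat\sigma(x)\|w\|_2\big].
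\]

\begin{theorem}[Confidence intervals]
\label{thm:ci}
Under the conditions of Theorem~\ref{thm:clt}, with
$\rho=\frac{\delta\wedge2}{2+(\delta\wedge2)}$,
\[
  \big|\P\big(\mu(x)\in\CI_\rd(x)\big)-(1-\alpha)\big|
  \lesssim\frac{k}{\lambda^{2\beta_J}}
  +\left(\frac1{k^\rho}+\frac1{\lambda^{1\wedge\beta_\mu\wedge\beta_\sigma}}
  +\frac{k}{\lambda^{2(1\wedge\beta)}B}\right)^{1/2}.
\]
\end{theorem}

This implies Theorems~3 and~6 of CKU. Their bounds have the same first term.
Whenever they are non-trivial, they contain the three quantities in parentheses
raised to powers of at most $2/5$, in place of our $1/2$. The theorem also shows
that a single tree gives valid intervals if $k\to\infty$ and
$k/\lambda^{2(1\wedge\beta)}\to0$.

\section{Conclusion}
\label{sec:conclusion}

The central limit theorem for Mondrian random forests requires a lower bound on
the conditional variance, and this can be had without finding its limit. In our
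analysis the number of trees matters for the conditional bias and for the
stability of the variance, but not for the normal approximation. The proof of
Theorem~\ref{thm:clt} uses neither smoothness nor independence between trees. It
applies to any partitions that are independent of the data and satisfy
$\E[|T(x)|^{-3/2}]\lesssim\lambda^{3d/2}$ and
$\E[\operatorname{diam}T(x)^{2d}]\lesssim\lambda^{-2d}$. Boundary points and
data-driven lifetimes are not covered here.

\appendix

\section{Proofs and technical results}
\label{sec:proofs}

Everything depends on the trees only through their cells at $x$. We may
therefore assume that $T_t(x)$ is given by \eqref{eq:cell}, with lifetime
$\lambda_t$ and exponential variables $E_{tj1},E_{tj2}$, and we include these
variables in $\bT$. Let $\kappa=\min_j\{x_j\wedge(1-x_j)\}>0$, and define
\[
  D_t=\frac1{\lambda_t}\sum_{j=1}^d(E_{tj1}+E_{tj2}),
  \qquad
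  M_t=1+\big|\{i:\|X_i-x\|_2\le D_t\}\big|.
\]
The cell $T_t(x)$ lies in the closed ball of radius $D_t$ about $x$. The whole
forest will be controlled by the two averages
\[
  U=\sum_t\frac{|c_t|}{N_t+1},
  \qquad
  V=\sum_t|c_t|M_t\ \ge1.
\]

\subsection{Overview of proof strategies}

Conditionally on $(\bX,\bT)$, the quality of the normal approximation is governed
by $\|w\|_\infty/\|w\|_2$. Lemma~\ref{lem:weights} bounds this ratio by
$16U\sqrt V$. Each summand of $U$ and $V$ involves one tree only, so their moments
follow from Minkowski's inequality, and Lemma~\ref{lem:cell} shows that they are
of order $1/k$ and $k$ respectively. The inverse volume of a Mondrian cell has no
second moment, but a moment of order $3/2$ is enough.

Besides \eqref{eq:cell}, we quote two classical inequalities for independent
random variables $\xi_1,\dots,\xi_n$ with mean zero. The first is the
Berry--Esseen theorem \citep[Theorem~5.7]{petrov1995}: if $0<\zeta\le1$ and
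$\sum_i\E[\xi_i^2]=1$, then
\begin{equation}
  \label{eq:be}
  \sup_{u\in\R}\Big|\P\Big(\sum_i\xi_i\le u\Big)-\Phi(u)\Big|
  \le C\sum_i\E\big[|\xi_i|^{2+\zeta}\big],
\end{equation}
where $C$ depends at most on $\zeta$. The second, used only for
Theorem~\ref{thm:ci}, is due to \citet{vonbahr1965}: if $1\le p\le2$, then
\begin{equation}
  \label{eq:vbe}
  \E\Big[\Big|\sum_i\xi_i\Big|^p\Big]\le2\sum_i\E\big[|\xi_i|^p\big].
\end{equation}

\subsection{Preliminary lemmas}
\label{sec:lemmas}

\begin{lemma}[Moments of a single cell]
\label{lem:cell}
Under Assumptions~\ref{ass:data} and~\ref{ass:estimator}, for each fixed $p>0$,
\[
  \E[D_t^p]\lesssim\lambda^{-p},
  \qquad
  \|M_t\|_{L^2}\lesssim k,
  \qquad
  \big\|(N_t+1)^{-1}\big\|_{L^{3/2}}\lesssim1/k.
\]
Consequently $\|V\|_{L^2}\lesssim k$ and $\|U\|_{L^{3/2}}\lesssim1/k$.
\end{lemma}

\begin{proof}[Proof (Lemma~\ref{lem:cell})]
The first bound holds because $\lambda_tD_t\sim\Gam(2d,1)$. Given $\bT$, the count
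$M_t-1$ is binomial with mean $O(nD_t^d)$, so
$\E[M_t^2]\lesssim1+n^2\E[D_t^{2d}]\lesssim k^2$.

Given $\bT$, we also have $N_t\sim\Bin(n,p_t)$ with $p_t\gtrsim|T_t(x)|$. The
standard identity
$\binom nl\frac1{(l+1)(l+2)}=\binom{n+2}{l+2}\frac1{(n+1)(n+2)}$ gives
\[
  \E\left[\frac1{(N_t+1)^2}\Bigm|\bT\right]
  \le\E\left[\frac2{(N_t+1)(N_t+2)}\Bigm|\bT\right]
  \le\frac2{(np_t)^2}.
\]
By \eqref{eq:cell}, the sides of $T_t(x)$ are independent, and side $j$ has length
at least $(G_j/\lambda_t)\wedge\kappa$, where $G_j=E_{tj1}+E_{tj2}$. Since
$\E[G_j^{-3/2}]=\int_0^\infty y^{-1/2}e^{-y}\,\rd y=\sqrt\pi$, the conditional
Jensen inequality yields
\[
  \E\big[(N_t+1)^{-3/2}\big]
  \lesssim n^{-3/2}\,\E\big[|T_t(x)|^{-3/2}\big]
  \le n^{-3/2}\big(\sqrt\pi\,\lambda_t^{3/2}+\kappa^{-3/2}\big)^d
  \lesssim k^{-3/2}.
\]
The bounds for $U$ and $V$ follow by Minkowski's inequality.
\end{proof}

The next lemma holds for every realization of the covariates and the trees. Put
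$L=\|w\|_\infty/\|w\|_2$ if $w\ne0$, and $L=1$ otherwise.

\begin{lemma}[Forest weights]
\label{lem:weights}
We have $\|w\|_\infty\le2U$, and $\|w\|_2\ge1/(8\sqrt V)$ whenever $U\le1/2$. In
all cases, $L\le16U\sqrt V$.
\end{lemma}

\begin{proof}[Proof (Lemma~\ref{lem:weights})]
The first bound follows from $\I_{it}/N_t\le2/(N_t+1)$. For the second, let $S$ be
the set of $i$ such that $\|X_i-x\|_2\le D_t$ for some tree $t$ with $M_t\le4V$.
These balls are concentric, so their union is the largest of them, and
$|S|\le4V$. The mass $\pi_t=\sum_{i\in S}\I_{it}/N_t$ which tree $t$ places on $S$
lies in $[0,1]$. It equals one unless $N_t=0$ or $M_t>4V$, and therefore
\[
  0\le1-\pi_t\le\frac1{N_t+1}+\frac{M_t}{4V}.
\]
Since $\sum_tc_t=1$, it follows that
\[
  1-\sum_{i\in S}w_i=\sum_tc_t(1-\pi_t)\le U+\frac14.
\]
If $U\le1/2$, the Cauchy--Schwarz inequality now gives
$1/4\le\sum_{i\in S}w_i\le2\sqrt V\,\|w\|_2$. This proves the second bound, and
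with it the third when $U\le1/2$. If $U>1/2$, then $L\le1\le16U\sqrt V$.
\end{proof}

\subsection{Proof of the central limit theorem}
\label{sec:proof_clt}

\begin{proof}[Proof (Theorem~\ref{thm:clt})]
The statistic in the theorem is $Z=\sum_iw_i\varepsilon_i/\varsigma$. Let
$\zeta=1\wedge\delta$ and
\[
  \Delta=\sup_{u\in\R}\big|\P(Z\le u\mid\bX,\bT)-\Phi(u)\big|.
\]
Given $(\bX,\bT)$, the weights are fixed and the $\varepsilon_i$ are independent
and centered, with variances bounded below and moments of order $2+\zeta$ bounded
above. If $w\ne0$, then \eqref{eq:be} gives
\[
  \Delta\lesssim\frac{\sum_i|w_i|^{2+\zeta}}{\|w\|_2^{2+\zeta}}\le L^\zeta,
\]
while if $w=0$ then $\Delta\le1=L^\zeta$. By Lemma~\ref{lem:weights}, the
inequalities of Jensen and H\"older, and Lemma~\ref{lem:cell},
\begin{equation}
  \label{eq:delta}
  \E[\Delta]\lesssim\big(\E\big[U\sqrt V\big]\big)^\zeta
  \le\Big(\|U\|_{L^{3/2}}\|V\|_{L^{3/2}}^{1/2}\Big)^\zeta
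  \lesssim k^{-\zeta/2}.
\end{equation}
Finally, $|\P(Z\le u)-\Phi(u)|\le\E[\Delta]$ for every $u$.
\end{proof}

\subsection{Remaining proofs for Section~\ref{sec:inference}}

Throughout this section $\gamma=1\wedge\beta$, so that
$|\mu(y)-\mu(x)|\lesssim D_t^\gamma$ for $y\in T_t(x)$.

\begin{proof}[Proof (Lemma~\ref{lem:bias})]
Let $m_t=\int_{T_t(x)}\mu f\big/\int_{T_t(x)}f$ and
$\bar\mu_t=\sum_i\I_{it}\mu(X_i)/N_t$. Then $R=R_0+R_1$ with
\[
  R_0=\sum_tc_t\big(\E[m_t]-\mu(x)\big),
  \qquad
  R_1=\sum_tc_t\big(m_t-\E[m_t]\big)+\sum_tc_t(\bar\mu_t-m_t).
\]

\proofpart{1}{Bounding the random part}
The $m_t$ are independent and $|m_t-\mu(x)|\lesssim D_t^\gamma$, so the first sum in
$R_1$ has variance $O(\lambda^{-2\gamma}/B)$. Given $\bT$ and $N_t\ge1$, the
variable $\bar\mu_t$ is an average of $N_t$ i.i.d.\ terms with mean $m_t$ and
variance $O(D_t^{2\gamma})$. By H\"older's inequality, Lemma~\ref{lem:cell} and
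$\I\{N_t=0\}\le(N_t+1)^{-3/2}$,
\[
  \E\big[(\bar\mu_t-m_t)^2\big]
  \lesssim\E\left[\frac{D_t^{2\gamma}}{N_t+1}\right]+\P(N_t=0)
  \lesssim\frac1{\lambda^{2\gamma}k}+\frac1{k^{3/2}}.
\]
Minkowski's inequality gives the same bound for the second sum in $R_1$.

\proofpart{2}{Expanding a cell mean}
Describe a box $x+\prod_j[y_j,z_j]\subseteq[0,1]^d$ containing $x$ by its corners
$\theta=(y,z)\in\R^{2d}$. Let $m(\theta)$ be the $f$-weighted mean of $\mu$ over this
box. We claim that
\begin{equation}
  \label{eq:expansion}
  m(\theta)-\mu(x)=\sum_{1\le l<\beta}\Pi_l(\theta)+O\big(\|\theta\|_2^\beta\big),
\end{equation}
where $\Pi_l$ is a homogeneous polynomial of degree $l$ with
$\Pi_l(y,z)=\Pi_l(z,y)$. For $\beta\le1$ this is H\"older continuity of $\mu$, so
suppose $\beta>1$.

Put $\phi(h)=\mu(x+h)-\mu(x)$ and $g(h)=f(x+h)/f(x)$. Taylor's theorem gives
polynomials $P$ and $Q$ with $P(0)=0$, $Q(0)=1$, $\phi=P+O(\|h\|_2^\beta)$ and
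$g=Q+O(\|h\|_2^{\beta-1})$. Since $P=O(\|h\|_2)$, we get
$\phi g=PQ+O(\|h\|_2^\beta)$. Let a bar denote the average over the box,
\[
  \bar g(\theta)=\int_{[0,1]^d}g\big((y_j+u_j(z_j-y_j))_{j\le d}\big)\,\rd u.
\]
This operation turns polynomials in $h$ into polynomials in $\theta$ which are
unchanged on swapping $y$ and $z$. As $\bar g\gtrsim1$ and
$1-\bar g=O(\|\theta\|_2^{1\wedge(\beta-1)})$, the finite geometric series gives
\[
  \frac1{\bar g}
  =\sum_{0\le l<\lceil\beta\rceil}(1-\bar g)^l+\frac{(1-\bar g)^{\lceil\beta\rceil}}{\bar g}
  =\sum_{0\le l<\lceil\beta\rceil}(1-\bar Q)^l+O\big(\|\theta\|_2^{\beta-1}\big).
\]
Multiply this by $\overline{\phi g}=\overline{PQ}+O(\|\theta\|_2^\beta)$, noting
that $\overline{PQ}=O(\|\theta\|_2)$. Since
$m(\theta)-\mu(x)=\overline{\phi g}/\bar g$, we obtain \eqref{eq:expansion} after
moving the terms of degree at least $\beta$ into the remainder.

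\proofpart{3}{Cancelling the odd terms}
Let $e_1=(E_{tj1})_{j\le d}$, $e_2=(E_{tj2})_{j\le d}$ and
$\theta_t=(-e_1,e_2)/\lambda_t$. We have
\[
  m_t-\mu(x)=\sum_{1\le l<\beta}\Pi_l(\theta_t)+O(D_t^\beta).
\]
If $D_t\le\kappa$, this is \eqref{eq:expansion}, since the cell then has corners
$\theta_t$. If $D_t>\kappa$, every term is $O(D_t^\beta)$. Now
$\Pi_l(-e_1,e_2)=\Pi_l(e_2,-e_1)=(-1)^l\Pi_l(-e_2,e_1)$, and $e_1,e_2$ are
exchangeable, so the odd terms have mean zero. With
$B_s(x)=\E[\Pi_{2s}(-e_1,e_2)]$, we conclude that
\[
  \E[m_t]-\mu(x)=\sum_{1\le s<\beta/2}\frac{B_s(x)}{\lambda_t^{2s}}+O(\lambda^{-\beta}).
\]
Multiply by $c_t$ and sum over $t$. The terms with $s\le J$ vanish by
\eqref{eq:omega}.
\end{proof}

\begin{proof}[Proof (Lemma~\ref{lem:variance})]
We have $\varsigma^2\lesssim\|w\|_\infty\|w\|_1\lesssim U$, so the first assertion
follows from Lemma~\ref{lem:cell}.

\proofpart{1}{Passing to the limit}
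For $t=(b,r)$, let $C_t=a_r^{-1}\prod_j[-E_{tj1},E_{tj2}]$, whose law does not
depend on $n$. We have $\tilde\Sigma_\rd(x)=\sum_{t,t'}c_tc_{t'}H_{tt'}$, and we
compare $H_{tt'}$ with $h_{tt'}$, where
\[
  H_{tt'}=\frac{k^{-1}\sum_i\sigma^2(X_i)\I_{it}\I_{it'}}{(N_t/k)(N_{t'}/k)},
  \qquad
  h_{tt'}=\frac{\sigma^2(x)}{f(x)}\frac{|C_t\cap C_{t'}|}{|C_t||C_{t'}|}.
\]
Condition on $(C_t,C_{t'})$. The three normalized sums in $H_{tt'}$ have variances
$O(1/k)$, and means tending to $\sigma^2(x)f(x)|C_t\cap C_{t'}|$, $f(x)|C_t|$ and
$f(x)|C_{t'}|$. Hence $H_{tt'}-h_{tt'}\to0$ in probability. The convergence also
holds in $L^1$, because $H_{tt'}\lesssim k/(N_t+1)$ and $h_{tt'}\lesssim1/|C_t|$ are
bounded in $L^{3/2}$. It is uniform in $(t,t')$, since the laws involved depend
only on $r$, $r'$ and whether $t=t'$.

In the sum $\sum_{t,t'}c_tc_{t'}h_{tt'}$, the diagonal terms contribute $O(1/B)$ in
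$L^1$. For $t\ne t'$, the variable $h_{tt'}^2\lesssim1/(|C_t||C_{t'}|)$ is
integrable. Terms with disjoint pairs of indices are independent, so the
off-diagonal sum has variance $O(1/B)$. It remains to find $\E[h_{tt'}]$ for
$t\ne t'$.

\proofpart{2}{Evaluating the constant}
We use the one-dimensional Mondrian kernel, which also appears in
\citet{mourtada2020}. For independent $\Exp(1)$ variables $E_1,E_2$,
memorylessness and $1/z=\int_0^\infty e^{-zy}\,\rd y$ give
\[
  K(u)=\E\left[\frac{\I\{-E_1\le u\le E_2\}}{E_1+E_2}\right]
  =\E\left[\frac{e^{-|u|}}{|u|+E_1+E_2}\right]
  =\int_1^\infty\frac{e^{-|u|y}}{y^2}\,\rd y.
\]
By independence across trees and coordinates, $f(x)\E[h_{tt'}]/\sigma^2(x)$ is the
$d$th power of
\[
  \int_\R a_rK(a_ru)\,a_{r'}K(a_{r'}u)\,\rd u
  =\int_1^\infty\!\!\int_1^\infty\frac{2a_ra_{r'}\,\rd y\,\rd z}{y^2z^2(a_ry+a_{r'}z)}
  =\int_0^1\!\!\int_0^1\frac{2a_ra_{r'}yz}{a_rz+a_{r'}y}\,\rd y\,\rd z.
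\]
On substituting $y=zu$, the region $y\le z$ contributes
$\frac23a_ra_{r'}\int_0^1\frac{u\,\rd u}{a_r+a_{r'}u}=\ell_{rr'}$. By symmetry, the
region $y>z$ contributes $\ell_{r'r}$. The mean of the off-diagonal sum is
therefore $\Sigma_\rd(x)+O(1/B)$.
\end{proof}

\begin{proof}[Proof (Theorem~\ref{thm:mse})]
By \eqref{eq:decomposition}, the mean squared error equals
$\E[\varsigma^2]+\E[R^2]$. Apply Lemma~\ref{lem:bias} and the first assertion of
Lemma~\ref{lem:variance}.
\end{proof}

\begin{proof}[Proof (Theorem~\ref{thm:ci})]
Define $\eta>0$ by
$\eta^2=k^{-\rho}+\lambda^{-(1\wedge\beta_\mu\wedge\beta_\sigma)}$. We may assume that
$\eta<1$, as otherwise there is nothing to prove. Note that
$\rho\le(1/2)\wedge\delta$.

\proofpart{1}{Consistency of $\hat\sigma(x)$}
We show that $\E|\hat\sigma(x)-\sigma(x)|\lesssim\eta^2$. Let
$\tilde\sigma^2=\sum_iv_i\varepsilon_i^2$. Since $v_i\ge0$ and $\sum_iv_i\le1$, the
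triangle inequality in the $v$-weighted $\ell^2$ norm gives
\[
  |\hat\sigma(x)-\tilde\sigma|
  \le\Big(\sum_iv_i\big(\mu(X_i)-\mu(x)\big)^2\Big)^{1/2}+|\hat\mu(x)-\mu(x)|.
\]
By Lemma~\ref{lem:cell} and Theorem~\ref{thm:mse} with $J=0$, the right-hand side
has mean $O(\lambda^{-\gamma}+k^{-1/2})$. Next,
$|\tilde\sigma-\sigma(x)|\lesssim|\tilde\sigma^2-\sigma^2(x)|$, and
\[
  \tilde\sigma^2-\sigma^2(x)
  =\sum_iv_i\big(\varepsilon_i^2-\sigma^2(X_i)\big)
  +\sum_iv_i\big(\sigma^2(X_i)-\sigma^2(x)\big)
  -\sigma^2(x)\Big(1-\sum_iv_i\Big).
\]
Here $1-\sum_iv_i$ is the proportion of empty cells. By Lemma~\ref{lem:cell}, the
last two terms are $O(\lambda^{-(1\wedge\beta_\sigma)})$ and $O(1/k)$ in $L^1$. For
the first, apply \eqref{eq:vbe} given $(\bX,\bT)$, with $p=1+(\delta\wedge2)/2$.
Its $p$th absolute moment is at most a constant times
$\E[\sum_iv_i^p]\le(\E\|v\|_\infty)^{p-1}\lesssim k^{-(p-1)}$, by
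Lemmas~\ref{lem:cell} and~\ref{lem:weights}. As $(p-1)/p=\rho$, the claim follows.
By Markov's inequality, the event $F=\{|\hat\sigma(x)/\sigma(x)-1|>\eta\}$ has
probability $O(\eta)$.

\proofpart{2}{Conditional coverage}
We work on the event $\{U\le1/2\}$, which is determined by $(\bX,\bT)$ and whose
complement has probability $O(1/k)$. There, Lemma~\ref{lem:weights} gives
$\varsigma^{-2}\lesssim\|w\|_2^{-2}\lesssim V$. Let
$\tau=\sigma(x)\|w\|_2/\varsigma$ and $W=\sum_t|c_t|D_t^{1\wedge\beta_\sigma}$. Since
$\tau\asymp1$ and $w_i^2\le2U|w_i|$,
\[
  |\tau-1|^2\lesssim|\tau^{-2}-1|
  \lesssim\frac{\sum_iw_i^2\,|\sigma^2(X_i)-\sigma^2(x)|}{\|w\|_2^2}
  \lesssim UVW.
\]
With $Z$ and $\Delta$ as in Section~\ref{sec:proof_clt}, the interval covers $\mu(x)$
exactly when $|Z+R/\varsigma|\le q\tau\hat\sigma(x)/\sigma(x)$. Outside $F$, this
event lies between the two events
\[
  A_\pm=\big\{|Z+R/\varsigma|\le q\tau(1\pm\eta)\big\}.
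\]
The function $\psi(y,u)=\Phi(u-y)-\Phi(-u-y)$ is even in $y$, has bounded first and
second derivatives, and satisfies $\psi(0,q)=1-\alpha$. Hence
$|\psi(y,u)-(1-\alpha)|\lesssim(1\wedge y^2)+|u-q|$. Since $R$, $\varsigma$ and $\tau$
are functions of $(\bX,\bT)$,
\begin{equation}
  \label{eq:coverage}
  \big|\P(A_\pm\mid\bX,\bT)-(1-\alpha)\big|
  \lesssim\Delta+\sqrt{UVW}+\eta+\big(1\wedge R^2V\big).
\end{equation}

\proofpart{3}{Taking expectations}
We have $\E[\Delta]\lesssim\eta$ by \eqref{eq:delta}. The Cauchy--Schwarz inequality
and Lemma~\ref{lem:cell} give
\[
  \E\big[\sqrt{UVW}\big]
  \le\big(\|U\|_{L^1}\|V\|_{L^2}\|W\|_{L^2}\big)^{1/2}
  \lesssim\lambda^{-(1\wedge\beta_\sigma)/2}\lesssim\eta.
\]
Lastly, $1\wedge R^2V\lesssim R_0^2V+|R_1|\sqrt V$, so by Lemmas~\ref{lem:bias}
and~\ref{lem:cell},
\[
  \E\big[1\wedge R^2V\big]
  \lesssim kR_0^2+\big(k\,\E[R_1^2]\big)^{1/2}
  \lesssim\frac k{\lambda^{2\beta_J}}
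  +\left(\frac k{\lambda^{2\gamma}B}+\frac1{\lambda^{2\gamma}}+\frac1{\sqrt k}\right)^{1/2},
\]
where $\lambda^{-2\gamma}+k^{-1/2}\lesssim\eta^2$. Integrate \eqref{eq:coverage} over
$\{U\le1/2\}$ and add $\P(F)+\P(U>1/2)\lesssim\eta$ to obtain the stated bound.
\end{proof}

\end{document}
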